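\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\LZC}{LZC}
\DeclareMathOperator{\SLC}{SLC}

\title{Lempel-Ziv sequence prediction: an elementary proof of efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kosoy proved that a deterministic predictor can process any word of length $n$ with $m$ LZ77 factors using $O(m \log n)$ mistakes, $O(m \log n)$ bits of state over a fixed alphabet, and time per symbol polynomial in the size of the state. Her proof relies on the compressed suffix array of Kempa and Kociumaka. We give a short proof of the same theorem, for the same prediction rule, that relies on no outside result. In place of an index, the predictor keeps one arithmetic progression per factor and updates it from one round to the next.
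\end{abstract}

\section{Introduction}

In online sequence prediction, a learner is shown a word one symbol at a time and has to guess each symbol before seeing it. One expects repetitive words to be easy to predict, and the main theorem of \citet[Theorem~4.6]{Kosoy2026} confirms this in a strong form. On a word of length $n$ with $m$ LZ77 factors, over an alphabet of size $\sigma$, her \emph{Lempel-Ziv Plurality} (LZP) predictor
\begin{itemize}
\item Makes $O(m \log n)$ mistakes.
\item Keeps $O(m(\log n + \log \sigma))$ bits of state.
\item Spends time polynomial in the size of this state on each symbol.
\end{itemize}

The rule is easy to describe: take the last LZ77 factor of the history, and guess the symbol that most often followed its earlier occurrences. The mistake bound comes from a halving argument. The difficulty is to count these occurrences, since there can be exponentially many of them relative to the size of the state. Kosoy does this by building the $\delta$-SA index of \citet{Kempa2023} in every round, together with their structures for random access and longest common extensions, and running binary searches on the suffix array. The construction of this index from an LZ77 factorization is a major result, which her proof uses as a black box.

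An index can count any pattern, and LZP needs much less. Its next pattern is always either a single symbol or the present pattern with one symbol appended. We therefore carry the occurrences along from round to round, using three observations. First, the occurrences that start in a given factor and cover its last position form an arithmetic progression, so $O(m)$ integers describe all of them. Second, every other occurrence is a copy of an earlier one, so the total can be found by following the copy pointers. Third, when the pattern grows by a symbol, each progression can be updated by testing one position and reading two symbols.

These observations are Lemmas~\ref{lem:progression}, \ref{lem:queries} and~\ref{lem:extend}. Each has a short direct proof, and together with the halving argument they give the whole theorem. The algorithm uses only arrays and integer arithmetic, and its working memory obeys the same bound as its state.

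\subsection{Related Work}

The framework, the prediction rule and its mistake analysis are due to \citet{Kosoy2026}. The analysis is an instance of the halving argument of online learning \citep{Littlestone1988}, and we repeat it for completeness. Our contribution is the way the votes are computed.

\citet{Avnery2026} recently implemented LZP with a dynamic run-length Burrows-Wheeler transform. Comparing the three approaches for a fixed alphabet:
\begin{itemize}
\item Kosoy uses $O(m \log n)$ bits of state and $O(m (\log n)^7)$ word operations per round. The proof depends on \citet{Kempa2023}.
\item Avnery needs only $O(\log m + \log\log n)$ operations per round, but his space bound is $O(m \log m \,(\log n)^2)$ bits, which is weaker than the one in the theorem. It depends on the resolution of the Burrows-Wheeler transform conjecture by \citet{Kempa2020}.
\item We use $O(m \log n)$ bits and $O(m^2)$ operations per round. This is slower than Kosoy's implementation when $m$ is much larger than $(\log n)^7$, but it is polynomial, as the theorem requires.
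\end{itemize}

Our ingredients come from compressed pattern matching. The distinction between occurrences at factor boundaries and their copies goes back to \citet{Farach1998} and \citet{Karkkainen1996}. Lemma~\ref{lem:progression} is a well-known consequence of the periodicity lemma of \citet{Fine1965}, although we prove it directly. Progressions of occurrences are central to the algorithms of \citet{Gasieniec1996}, \citet{Miyazaki1997} and \citet{Lifshits2006}, and they also appear in streaming pattern matching \citep{Porat2009}. Answering prefix counts by following copy pointers is familiar from block trees \citep{Belazzougui2021}.

The closest technique is that of \citet{Lifshits2006}, who stores a progression for each pair of nonterminals of two grammars, one for the text and one for the pattern, and derives the number of occurrences from this table. His algorithm could replace the $\delta$-SA in Kosoy's proof. That route needs a conversion of LZ77 to a grammar \citep{Rytter2003}, a recursive procedure that lists and merges the occurrences in a window, and intersections of progressions. Growing the pattern one symbol per round, directly on the factorization, makes all three unnecessary.

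\section{Setting}

We recall the parts of the framework of \citet{Kosoy2026} that the theorem involves.

\subsection{Preliminaries and Notation}
\label{sec:notation}

The alphabet $\Sigma$ is finite and fixed, and $\sigma \coloneqq |\Sigma|$. Positions in a word start at $0$, and $[i, j)$ is the set of integers $i, \dots, j-1$. We write $u[i:j]$ for the part of $u$ at these positions, omitting $i$ when it is $0$ and $j$ when it is $|u|$. The relation $v \sqsubseteq u$ means that $u$ begins with $v$. If $v \sqsubseteq u[j:]$, we say that $v$ \emph{occurs at} $j$, and that this occurrence is \emph{followed by} $u[j+|v|]$ when that symbol exists. Logarithms are binary, $\log 0 \coloneqq 0$, and $O(\cdot)$ allows an additive constant.

A \emph{step} is an array access, a comparison of symbols, or an arithmetic operation (including comparison and division with remainder) on integers of magnitude $O(t)$, where $t$ is the length of the history.

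A \emph{progression} is a finite, possibly empty, set of equally spaced integers. We store it as its size, minimum and maximum. In $O(1)$ steps we can count its elements below a threshold, remove its maximum, or add a new minimum when the result is known to be a progression.

\subsection{The Prediction Protocol}

A predictor $\Pi$ has states, which are binary strings, an initial state $s_0$, a prediction map $\mathcal{P}$ and an update map $\mathcal{U}$. On input $x \in \Sigma^n$, in round $t = 0, \dots, n-1$ it guesses $\mathcal{P}(s_t)$ and then moves to the state $s_{t+1} \coloneqq \mathcal{U}(s_t, x[t])$. Its number of mistakes and its state size are
\begin{equation}
M_\Pi(x) \coloneqq |\{t < n \mid \mathcal{P}(s_t) \neq x[t]\}|, \qquad S_\Pi(x) \coloneqq \max_{t < n} |s_t|
\end{equation}

\subsection{Efficiency Criteria}

\begin{definition}
\label{def:efficiency}
Let $C : \Sigma^* \to \mathbb{N}$. We call $\Pi$ \emph{statistically efficient} for $C$ if $M_\Pi(x) \leq (C(x)+1) \cdot \poly(\log C(x), \log |x|)$ for all $x$. We call it \emph{computationally efficient} for $C$ if $\mathcal{P}$ and $\mathcal{U}$ run in time polynomial in the length of the state and $S_\Pi(x) \leq \poly(C(x), \log |x|)$ for all $x$.
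\end{definition}

\section{LZ77 Complexity}

\subsection{Definitions}
\label{sec:definitions}

\begin{definition}
The \emph{LZ77 factorization} $y = f_0 f_1 \dots f_{z-1}$ is built from left to right. Let $l_i \coloneqq |f_0 \dots f_{i-1}|$. If the symbol $y[l_i]$ does not appear in $y[:l_i]$, then $f_i$ is this symbol. Otherwise, $f_i$ is the longest prefix of $y[l_i:]$ that also occurs at a position smaller than $l_i$, with overlaps allowed. We write $\LZC(y) \coloneqq z$.
\end{definition}

From now on, $y$ is a non-empty history, factorized as above. We call $w \coloneqq f_{z-1}$ the \emph{current} factor and the other factors \emph{finished}, and we put $l \coloneqq l_{z-1}$. For a non-empty word $v$, let
\begin{equation}
V(v) \coloneqq \{j < l \mid v \sqsubseteq y[j:]\}
\end{equation}
The elements of $V(w)$ are the \emph{voters}. Since $l + |w| = |y|$, every voter is followed by a symbol of $y$, which is its \emph{vote}. Thus, the voters for $a \in \Sigma$ form the set $V(wa)$. LZP predicts a symbol with the most votes.

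Appending a symbol $a$ to $y$ does not change any finished factor $f_i$, since $f_i$ is determined by $y[:l_{i+1}+1]$. Hence, the factorization of $ya$ is obtained by replacing $w$ with $wa$ if $V(wa) \neq \emptyset$, and by adding the factor $a$ otherwise. In particular, the factorization of a prefix of a word is the factorization of that word, cut off where the prefix ends.

A \emph{representation} $R$ of $y$ lists the boundaries $l_1, \dots, l_z = |y|$, the symbol of each factor of length $1$, and, for each longer factor $f_i$, a \emph{source} $p_i < l_i$ at which $f_i$ occurs. For a longer factor we put $d_i \coloneqq l_i - p_i$, so that
\begin{equation}
y[j] = y[j - d_i] \quad \text{for all } j \in [l_i, l_{i+1})
\label{eq:copy}
\end{equation}

\subsection{Tables of Occurrences}

\begin{definition}
Let $v$ be a non-empty word. For a finished factor $f_i$, put $e_i \coloneqq \max(l_i,\, l_{i+1} - |v|)$. The \emph{body} of $f_i$ for $v$ is $[l_i, e_i)$, and its \emph{tail} is $[e_i, l_{i+1})$. The \emph{table} of $v$ consists of the length $|v|$ and the sets
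\begin{equation}
A_i(v) \coloneqq V(v) \cap [e_i, l_{i+1}), \qquad 0 \leq i < z-1
\end{equation}
\end{definition}

If $j$ is in the body of $f_i$, then $|f_i| \geq 2$ and $[j, j+|v|) \subseteq [l_i, l_{i+1})$. So Equation~\eqref{eq:copy} gives
\begin{equation}
j \in V(v) \iff j - d_i \in V(v) \quad \text{for all } j \in [l_i, e_i)
\label{eq:body}
\end{equation}
In particular, the smallest element of $V(v)$ cannot lie in a body. Therefore, $V(v)$ is non-empty if and only if some $A_i(v)$ is non-empty.

The next three lemmas show that tables are small, that they suffice for counting, and that they can be updated. See Appendix~\ref{apx:tables} for the proofs and Appendix~\ref{apx:example} for an example.

\begin{lemma}
\label{lem:progression}
Let $|v| = k \geq 1$, let $I$ be an interval of at most $k+1$ positions, and let $B$ be the set of $j \in I$ at which $v$ occurs in $y$. Then $B$ is a progression, and all of its elements other than the largest are followed by the same symbol.
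\end{lemma}

Hence, each $A_i(v)$ is a progression, and we store a table as $O(z)$ integers.

\begin{lemma}
\label{lem:queries}
Suppose that $R$ is given.
\begin{enumerate}
\item Any symbol $y[j]$ can be computed in $O(z)$ steps.
\item Given also the table of $v$, and after $O(z^2)$ steps of preprocessing, $N(j) \coloneqq |V(v) \cap [0, j)|$ can be computed in $O(z)$ steps for any $0 \leq j \leq l$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:extend}
Given $R$, the table of $w$ and a symbol $a$, the table of $wa$ can be computed in $O(z^2)$ steps.
\end{lemma}

\subsection{An Efficient Predictor for LZ77 Complexity}

\subsubsection{State}

The state is a representation $R$ of the history $y$ together with the table of its current factor $w$, written in a self-delimiting binary code. Both are initially empty.

\subsubsection{Update Rule}

On receiving $a$, compute the table of $wa$ by Lemma~\ref{lem:extend}. (If the history is empty, go directly to the second case.)
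\begin{enumerate}
\item If some $A_i(wa)$ is non-empty, then the current factor grows to $wa$. Increase $l_z$ by one, record the smallest position in the table as the source of this factor, and store the table of $wa$. It is still correct for the history $ya$: the finished factors are unchanged, and any occurrence of $wa$ in $ya$ that starts before $l$ lies inside $y$.
\item Otherwise, $V(wa) = \emptyset$ and $a$ is a new factor, which we add to $R$. All $z$ old factors are now finished, and their tails for the word $a$ are single positions. For each $i < z$, read $y[l_{i+1}-1]$ by Lemma~\ref{lem:queries}. Store $A_i(a) = \{l_{i+1}-1\}$ if this symbol is $a$, and $A_i(a) = \emptyset$ if not.
\end{enumerate}
In both cases, the new state has the required form for the history $ya$.

\subsubsection{Prediction Rule}

For each $a \in \Sigma$, compute the table of $wa$ by Lemma~\ref{lem:extend}, and then the number of votes $|V(wa)| = N(l)$ by Lemma~\ref{lem:queries} with $v = wa$. Output a symbol with the most votes, breaking ties by a fixed order on $\Sigma$. On the empty history, output a fixed symbol.

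\subsection{Bounds}

\begin{theorem}
\label{thm:main}
The predictor $\Pi$ above is statistically and computationally efficient for $\LZC$. More precisely, let $x \in \Sigma^n$ and $m \coloneqq \LZC(x)$.
\begin{enumerate}
\item \textbf{Statistical Efficiency:}
\begin{equation}
M_\Pi(x) \leq m(1 + \log n)
\end{equation}
\item \textbf{Computational Efficiency:}
\begin{equation}
S_\Pi(x) = O(m(\log n + \log \sigma))
\end{equation}
The same bound holds for the working memory. An update takes $O(m^2)$ steps and a prediction takes $O(\sigma m^2)$ steps.\footnote{Only symbols that appear in the history can receive votes, and all of these are listed in $R$. Trying only them replaces $\sigma$ by $\min(\sigma, m)$ in the prediction time.}
\end{enumerate}
\end{theorem}

See Appendix~\ref{apx:analysis} for the proof. This contains Theorem~4.6 of \citet{Kosoy2026}. As in that paper, the bounds also hold with $m$ replaced by the size $\SLC(x)$ of the smallest straight-line program for $x$, because $\LZC(x) \leq \SLC(x)$ \citep{Rytter2003}.

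\section*{AI Disclosure}

This paper, including its proofs, was written by an AI system (Anthropic's Claude).

\appendix

\section{Properties of Tables}
\label{apx:tables}

\subsection{Proof of Lemma~\ref{lem:progression}}

\begin{proof}
If $j < j+p$ both lie in $B$, then $p \leq k$, and so $y[j:]$ begins with $v[:p]\,v$. Hence,
\begin{equation}
v \sqsubseteq v[:p]\,v \quad \text{and} \quad y[j+k] = v[k-p]
\label{eq:overlap}
\end{equation}

Let $j < j+p < j+p+q$ be consecutive elements of $B$, and put $\alpha \coloneqq v[:p]$ and $\beta \coloneqq v[:q]$. By Equation~\eqref{eq:overlap}, $v$ is a prefix of both $\alpha v$ and $\beta v$, and therefore of both $\alpha\beta v$ and $\beta\alpha v$. Since $p + q \leq k$, this forces $\alpha\beta = \beta\alpha$. Now $y[j:]$ begins with $\alpha\beta v = \beta\alpha v$, and hence with $\beta v$. So $v$ occurs at $j+q$. The only occurrence strictly between $j$ and $j+p+q$ is $j+p$, which gives $q = p$.

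Thus, all gaps in $B$ have the same length $p$. By Equation~\eqref{eq:overlap}, every element other than the largest is followed by $v[k-p]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:queries}}

\begin{proof}
For the first claim, let $j \in [l_i, l_{i+1})$. If $|f_i| = 1$, then $y[j]$ is stored in $R$. Otherwise, Equation~\eqref{eq:copy} lets us replace $j$ by $p_i + ((j - p_i) \bmod d_i)$, which is smaller than $l_i$. So one right-to-left pass over the factors finds the symbol.

For the second claim, put $\Delta_i \coloneqq N(l_i) - N(p_i)$ for each finished factor with a non-empty body, and suppose for the moment that these numbers are known. We have $N(0) = 0$. For $l_i < j \leq l_{i+1}$, let $j' \coloneqq \min(j, e_i)$. Then
\begin{equation}
N(j) = N(j') + |A_i(v) \cap [0, j)|
\end{equation}
If $j' > l_i$, then the body is non-empty, and by Equation~\eqref{eq:body} the indicator function of $V(v)$ has period $d_i$ on $[p_i, e_i)$. Each full period contributes $\Delta_i$ elements. Writing $j' - p_i = q d_i + r$ with $0 \leq r < d_i$, we get
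\begin{equation}
N(j') = q \Delta_i + N(p_i + r), \qquad p_i + r < l_i
\end{equation}
Whether or not $j' > l_i$, we have reduced $N(j)$ in $O(1)$ steps to a single value of $N$ at a point no larger than $l_i$. So one right-to-left pass with a running sum computes $N(j)$ in $O(z)$ steps.

Finally, the passes for $N(l_i)$ and $N(p_i)$ use $\Delta_h$ only for $h < i$. We can therefore compute the numbers $\Delta_i$ from left to right, in $O(z^2)$ steps in total.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:extend}}

\begin{proof}
Let $k \coloneqq |w|$, and run the preprocessing of Lemma~\ref{lem:queries} for $v = w$. Fix a finished factor $f_i$, let $I$ be its tail for $wa$, and let $B \coloneqq V(w) \cap I$. Since $|I| \leq k+1$, Lemma~\ref{lem:progression} applies to $B$.

The interval $I$ consists of the tail for $w$, together with $j_0 \coloneqq l_{i+1} - k - 1$ if $j_0 \geq l_i$. Hence, $B$ is $A_i(w)$, with $j_0$ added as a new minimum exactly when $j_0 \geq l_i$ and $N(j_0 + 1) > N(j_0)$.

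It remains to find $A_i(wa) = \{j \in B \mid y[j+k] = a\}$. If $B \neq \emptyset$, read the votes $y[\min B + k]$ and $y[\max B + k]$. By Lemma~\ref{lem:progression}, the first decides whether all of $B \setminus \{\max B\}$ is kept or all of it is dropped. The second decides whether $\max B$ is kept. So the result is $B$, $B \setminus \{\max B\}$, $\{\max B\}$ or $\emptyset$, and we know which.

Each factor costs at most four queries of Lemma~\ref{lem:queries}, so the total is $O(z^2)$ steps.
\end{proof}

\section{Analysis of the Predictor}
\label{apx:analysis}

This appendix proves Theorem~\ref{thm:main}. In round $t$, the history $x[:t]$ has $z \leq m$ factors, by Section~\ref{sec:definitions}.

\subsection{Compression Bound}

The state consists of $O(z)$ integers between $0$ and $t$ and at most $z$ symbols. It therefore has $O(m(\log n + \log \sigma))$ bits. During a round, we also need the table of one word $wa$ at a time, the numbers $\Delta_i$, and $O(1)$ further variables. These fit in the same bound.

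\subsection{Mistake Bound}

We follow \citet{Kosoy2026}. Let $f_i$ be a factor of $x$ with $|f_i| \geq 2$, starting at $l_i$. For $1 \leq k \leq |f_i|$, let
\begin{equation}
V_k \coloneqq \{j < l_i \mid f_i[:k] \sqsubseteq x[j:]\}
\end{equation}
These sets are nested and $|V_1| \leq n$. The last one is non-empty, because $f_i$ has an earlier occurrence.

In round $l_i + k$, for $1 \leq k < |f_i|$, the current factor is $f_i[:k]$. The voters form $V_k$, and those who vote correctly form $V_{k+1}$. If $\Pi$ errs, then some other symbol has at least $|V_{k+1}|$ votes, so $|V_{k+1}| \leq \frac{1}{2}|V_k|$. This can happen at most $\log n$ times within $f_i$. Allowing one more mistake on the first symbol of each factor, including the factors of length $1$, gives $M_\Pi(x) \leq m(1 + \log n)$.

\subsection{Running Time}

By Lemmas~\ref{lem:queries} and~\ref{lem:extend}, an update takes $O(z^2)$ steps and a prediction takes $O(\sigma z^2)$ steps. Each step acts on symbols or on integers of $O(\log t)$ bits. The state lists the $z$ boundaries in binary, and the last of them is $t$, so $|s_t| \geq \max(z, \log t)$. Hence, both $\mathcal{P}$ and $\mathcal{U}$ run in time polynomial in $|s_t|$. Together with the two bounds above, this verifies all the conditions of Definition~\ref{def:efficiency}. \qed

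\section{A Worked Example}
\label{apx:example}

Consider the history
\begin{equation}
y = \mathtt{b} \cdot \mathtt{a} \cdot \mathtt{aa} \cdot \mathtt{baaa} \cdot \mathtt{aaaaaa} \cdot \mathtt{c} \cdot \mathtt{aaa}
\end{equation}
where the dots separate the factors. Here $w = \mathtt{aaa}$ and $l = 15$. The voters are $1$ and $5, 6, \dots, 11$, and the tables of $w$ and $w\mathtt{a}$ are as follows.
\begin{center}
\begin{tabular}{@{}clcccc@{}}
\toprule
$i$ & $f_i$ & Positions & Tail for $w$ & $A_i(w)$ & $A_i(w\mathtt{a})$ \\
\midrule
0 & $\mathtt{b}$ & $[0,1)$ & $[0,1)$ & $\emptyset$ & $\emptyset$ \\
1 & $\mathtt{a}$ & $[1,2)$ & $[1,2)$ & $\{1\}$ & $\emptyset$ \\
2 & $\mathtt{aa}$ & $[2,4)$ & $[2,4)$ & $\emptyset$ & $\emptyset$ \\
3 & $\mathtt{baaa}$ & $[4,8)$ & $[5,8)$ & $\{5,6,7\}$ & $\{5,6,7\}$ \\
4 & $\mathtt{aaaaaa}$ & $[8,14)$ & $[11,14)$ & $\{11\}$ & $\{10\}$ \\
5 & $\mathtt{c}$ & $[14,15)$ & $[14,15)$ & $\emptyset$ & $\emptyset$ \\
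\bottomrule
\end{tabular}
\end{center}
The voters $8$, $9$ and $10$ lie in the body of $f_4$ and are not stored. With the source $p_4 = 7$, we have $d_4 = 1$, $\Delta_4 = 1$ and $N(7) = 3$. Lemma~\ref{lem:queries} then gives $N(11) = 4\Delta_4 + N(7) = 7$, which accounts for them.

When we pass to $w\mathtt{a}$, the tail of $f_4$ gains the position $j_0 = 10$. This is a voter, so $B = \{10, 11\}$. Its two elements vote for $\mathtt{a}$ and $\mathtt{c}$ respectively, which leaves $A_4(w\mathtt{a}) = \{10\}$. In total, $\mathtt{a}$ receives six votes while $\mathtt{b}$ and $\mathtt{c}$ receive one each, and the prediction is $\mathtt{a}$.

\end{document}
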